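\documentclass[11pt,twoside,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\XB}{\mathit{XB}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\st}{\mathrm{st}}

\title{On the distinguishing power of graph polynomials:\\
A Nullstellensatz for the Tutte plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when some values of the Tutte polynomial of a graph determine another one.
We first give a determinant formula for the difference between the invariants of two graphs
glued along an action of an alternating group.
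Then we show that, away from the special points of Jaeger, Vertigan and Welsh,
the values on a set $\Phi$ determine the value at a point $P$
if and only if $P$ lies in the Zariski closure of $\Phi$ over $\mathbb{Q}$.
Moreover, we prove that this criterion fails at every special point other than $(1,1)$,
the only point which we leave undecided.
Finally, we classify the specializations of the Tutte symmetric function and of the chromatic symmetric function
which keep their full distinguishing power.

\smallbreak
\noindent\textbf{2020 Mathematics Subject Classification\,:} 05C31, 05E05.
\end{abstract}

\tableofcontents

\section{Introduction}

The Tutte polynomial of a connected graph $G=(V,E)$ is defined by
\begin{equation}
\label{def:T}
T_G(x,y)=\sum_{S\subset E}(x-1)^{c(S)-1}(y-1)^{\nu(S)},
\end{equation}
where $c(S)$ is the number of components of $(V,S)$ and $\nu(S)=|S|-|V|+c(S)$.
Up to factors depending only on $|V|$ and $|E|$,
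many classical invariants are restrictions of $T_G$ to subsets of $\mathbb{C}^2$.
For instance, the lines $y=0$ and $x=0$ carry the chromatic and the flow polynomial,
and the hyperbola $(x-1)(y-1)=Q$ carries the partition function of the $Q$-state Potts model.

A basic problem is to order such invariants by their ability to tell graphs apart.
Comparison by distinguishing power was put forward for graph polynomials in general by Makowsky \cite{Ma},
and Garijo, Goodall and Ne\v{s}et\v{r}il \cite{GGN} studied it
for the Potts partition functions, the chromatic polynomial and the Tutte polynomial.
To our knowledge, only particular pairs of invariants have been compared so far.

In this paper, we solve the problem for an arbitrary subset of the plane and every point except $(1,1)$.
Let us say that $\Phi\subset\mathbb{C}^2$ {\it determines} $P\in\mathbb{C}^2$
if $T_G(P)=T_{G'}(P)$ holds for all connected simple graphs $G,G'$
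which have the same numbers of vertices and of edges and satisfy $T_G|_{\Phi}=T_{G'}|_{\Phi}$.
Put
\[
\overline{\Phi}=\{P\in\mathbb{C}^2\,|\,\text{$f(P)=0$ for all $f\in\mathbb{Q}[x,y]$ vanishing on $\Phi$}\}.
\]
Since $T_G-T_{G'}$ has integer coefficients, $\Phi$ determines every point of $\overline{\Phi}$.
There are also determinations of an arithmetic nature.
Indeed, $T_G(-1,-1)$ is $(-1)^{|E|}$ times a power of $-2$ by Rosenstiehl and Read \cite{RR},
and $T_G(3,3)$ is an odd multiple of it by Las Vergnas \cite{LV}.
Hence $\{(3,3)\}$ determines $(-1,-1)$.
Our main result locates all phenomena of this kind. Let $\varrho=e^{2\pi i/3}$ and
\begin{align*}
\mathcal{E}
={}&\{(x,y)\,|\,(x-1)(y-1)=1\}\\
&\cup\{(-1,0),(0,-1),(-1,-1),(i,-i),(-i,i),(\varrho,\varrho^2),(\varrho^2,\varrho)\}.
\end{align*}

\begin{thm}
\label{thm:main}
Let $P\in\mathbb{C}^2$ with $P\ne(1,1)$.
\begin{itemize}
\item[$(1)$]
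Assume that $P\notin\mathcal{E}$.
Then, a set $\Phi\subset\mathbb{C}^2$ determines $P$ if and only if $P\in\overline{\Phi}$.
\item[$(2)$]
Assume that $P\in\mathcal{E}$.
Then, $P$ is determined by a finite set $\Phi$ with $P\notin\overline{\Phi}$.
\end{itemize}
\end{thm}

Notice that $\mathcal{E}\cup\{(1,1)\}$ is the set appearing in the dichotomy of Jaeger, Vertigan and Welsh \cite{JVW}:
the evaluation of $T_G$ at an algebraic point takes polynomial time on this set and is $\#\mathrm{P}$-hard off it.
The hard points are thus all alike for complexity,
whereas by Theorem~\ref{thm:main} none of them determines another one, apart from its Galois conjugates.
Here are two concrete cases.

\begin{cor}
\label{cor:concrete}
Let $Q_0,Q_1,\ldots,Q_r\ge 2$ be distinct integers.
\begin{itemize}
\item[$(1)$]
There are two connected simple graphs with the same chromatic polynomial, the same flow polynomial
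and the same $Q_j$-state Potts partition functions for $1\le j\le r$,
but with different $Q_0$-state Potts partition functions.
\item[$(2)$]
If $Q_0\ge 3$, there are two connected simple graphs with the same numbers of proper $Q_j$-colorings for $1\le j\le r$,
but with different numbers of proper $Q_0$-colorings.
\end{itemize}
\end{cor}

The same question arises for Stanley's Tutte symmetric function \cite{S2}
\begin{equation}
\label{def:XB}
\XB_G=\sum_{\kappa:V\to\mathbb{N}}\ \prod_{uv\in E}\left(1+t\,\delta_{\kappa(u),\kappa(v)}\right)\prod_{v\in V}z_{\kappa(v)},
\end{equation}
which is equivalent to the $U$-polynomial of Noble and Welsh \cite{NW}
and becomes the chromatic symmetric function $X_G$ of \cite{S1} at $t=-1$.
It belongs to $\Lambda[t]$, where $\Lambda=\mathbb{Z}[p_1,p_2,\ldots]$ and $p_k=\sum_c z_c^k$,
and is homogeneous of degree $|V|$ for the grading $\deg p_k=k$, $\deg t=0$.
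Which specializations of $\XB_G$ are as strong as $\XB_G$ itself was investigated
by Loebl \cite{Lo} and by Klazar, Loebl and Moffatt \cite{KLM};
see also \cite{BCCOPS,KNSV} for recent comparisons among related invariants.
The following divisibility theorem gives the complete answer, which is stated in Corollary~\ref{cor:spec}.

\begin{thm}
\label{thm:XB}
For every nonzero homogeneous $f\in\Lambda[t]$,
there exist connected simple graphs $G,G'$ with the same numbers of vertices and of edges such that
\[
\XB_G-\XB_{G'}=fg
\]
for some $g\in\Lambda[t]$ with $g|_{t=-1}\ne 0$.
\end{thm}

Both theorems come from one construction, given in Section~\ref{sec:det}.
We attach $N$ pieces to a graph on which the alternating group $\mathfrak{A}_N$ acts, and then exchange two of them.
The invariant changes by a multiple of the determinant of the pieces,
and we show that this determinant can be prescribed.
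Exploiting a symmetry of a part of a graph to get equal invariants is an old idea,
which goes back to the rotors of Tutte \cite{T} and appears in, e.g., \cite{BPR,OS,ACSZ}.
We combine it with the algebras of labelled graphs \cite{FLS}
and with Valiant's expression of a polynomial as a determinant \cite{Va}.
In Section~\ref{sec:plane}, we show that the remaining factor can be made nonzero at a given point,
which proves Theorem~\ref{thm:main}~(1).
The points of $\mathcal{E}$ are treated in Section~\ref{sec:exc} by means of Gauss sums,
and the last section deals with symmetric functions.

\section{Labelled graphs and determinants}
\label{sec:det}

\subsection{States of labelled graphs}

Graphs may have multiple edges unless they are called simple,
and we take \eqref{def:T} as the definition of $T_G$ also for disconnected $G$.
For a nonempty finite set $L$, an {\it $L$-graph} is a graph $F$ together with a map $L\to V(F)$.
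We call $F$ {\it proper} if this map is injective.
For $L$-graphs $F,F'$ with $F$ proper, the {\it gluing} $F\cdot F'$ is obtained from their disjoint union
by identifying each labelled vertex of $F$ with the vertex of $F'$ carrying the same label.
When the label sets of $F$ and $F'$ are disjoint, $F\sqcup F'$ is labelled by their union.

We work in two settings at the same time.
Each consists of a ring $\mathcal{R}$, an invariant $I_G\in\mathcal{R}$,
a commutative $\mathcal{R}$-algebra $\mathcal{P}_L$ with an $\mathcal{R}$-linear map $\tr$ on it,
and a {\it state} $[F]\in\mathcal{P}_L$ for each $L$-graph $F$.

\medskip
\noindent
{\it The Tutte setting.}
Here $\mathcal{R}=\mathbb{Z}[x,y]$ and $I_G=T_G$. Put $a=x-1$ and $b=y-1$.
For a set partition $\pi$ of $L$ with $|\pi|$ blocks, put $r(\pi)=|L|-|\pi|$.
Let $\mathcal{P}_L$ be the free module on symbols $e_{\pi}$ with
\[
e_{\pi}e_{\sigma}=b^{\,r(\pi)+r(\sigma)-r(\pi\vee\sigma)}e_{\pi\vee\sigma},\qquad
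\tr(e_{\pi})=a^{|\pi|-1},
\]
where $\pi\vee\sigma$ is the finest common coarsening.
For $\emptyset\ne I\subset L$, we write $e_I$ for $e_\pi$ when $\pi$ consists of $I$ and singletons.
In particular, $e_I=1$ if $|I|=1$. Define
\begin{equation}
\label{def:state}
[F]=\sum_{S\subset E(F)}a^{c_0(S)}b^{\nu(S)}e_{\pi(S)},
\end{equation}
where $\pi(S)$ is the partition of $L$ given by the components of $(V(F),S)$
and $c_0(S)$ is the number of components without labels.
For disjoint label sets, put $e_{\pi}\otimes e_{\sigma}=e_{\pi\sqcup\sigma}$.

\medskip
\noindent
{\it The symmetric setting.}
Here $\mathcal{R}=\Lambda[t]$ and $I_G=\XB_G$, and only proper labelled graphs are used.
Let $\mathcal{P}_L$ be the algebra of functions of $\kappa:L\to\mathbb{N}$
with values in $\mathbb{Z}[t][\![z_1,z_2,\ldots]\!]$, and put
$\tr(s)=\sum_{\kappa}s(\kappa)z^{\kappa}$ with $z^{\kappa}=\prod_{l\in L}z_{\kappa(l)}$.
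The value $[F](\kappa)$ is the sum \eqref{def:XB} restricted to the colorings of $F$ which extend $\kappa$,
with the factors $z_{\kappa(v)}$ of the labelled vertices omitted.

\medskip
In both settings, we have
\begin{equation}
\label{for:rules}
I_F=\tr[F],\qquad [F\sqcup F']=[F]\otimes[F'],\qquad [F\cdot F']=[F][F'].
\end{equation}
Only the last equation in the Tutte setting needs a comment.
The graph $F\cdot F'$ has $|V(F)|+|V(F')|-|L|$ vertices.
Hence, for $S\subset E(F)$ and $S'\subset E(F')$ with partitions $\pi$ and $\sigma$, we get
$\nu(S\cup S')=\nu(S)+\nu(S')+r(\pi)+r(\sigma)-r(\pi\vee\sigma)$, as required.

\subsection{An alternating form}

Let $K$ be a label set, $N\ge 2$ and $L=K\times\{1,\ldots,N\}$.
The symmetric group $\mathfrak{S}_N$ acts on $L$, and hence on $L$-graphs and on $\mathcal{P}_L$.
For a proper $L$-graph $F$, let $F^{\natural}$ be the gluing of the graphs $\gamma F$ for all $\gamma\in\mathfrak{A}_N$.
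For $K$-graphs $\alpha_1,\ldots,\alpha_N$, define
\begin{align*}
G_F(\alpha_1,\ldots,\alpha_N)&=F^{\natural}\cdot(\alpha_1\sqcup\cdots\sqcup\alpha_N),\\
\Delta_F(\alpha_1,\ldots,\alpha_N)
&=I_{G_F(\alpha_1,\alpha_2,\alpha_3,\ldots,\alpha_N)}-I_{G_F(\alpha_2,\alpha_1,\alpha_3,\ldots,\alpha_N)},
\end{align*}
where the $k$th argument is labelled by $K\times\{k\}$.
Notice that the two graphs in the second line have the same numbers of vertices and of edges.

\begin{lemma}
\label{lem:alt}
Assume that $K$-graphs $\alpha_k,\beta_k$ satisfy $[\alpha_k]=\sum^N_{l=1}u_{kl}[\beta_l]$
for $1\le k\le N$ with $u_{kl}\in\mathcal{R}$. Then, we have
\[
\Delta_F(\alpha_1,\ldots,\alpha_N)=\det[u_{kl}]_{1\le k,l\le N}\cdot\Delta_F(\beta_1,\ldots,\beta_N).
\]
\end{lemma}
\begin{proof}
An even permutation of the arguments does not change the isomorphism class of $G_F$.
Therefore, a permutation of the arguments multiplies $\Delta_F$ by its sign,
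and $\Delta_F$ vanishes when two arguments coincide.
By \eqref{for:rules}, $\Delta_F$ is multilinear in the states of its arguments.
The claim follows by expanding each $[\alpha_k]$.
\end{proof}

To study the second factor, put
\begin{equation}
\label{def:Psi}
\omega=\sum_{\sigma\in\mathfrak{S}_N}\operatorname{sgn}(\sigma)\,[\beta_{\sigma(1)}]\otimes\cdots\otimes[\beta_{\sigma(N)}],
\qquad
\Psi(s)=\tr\Bigl(\omega\prod_{\gamma\in\mathfrak{A}_N}\gamma s\Bigr)
\end{equation}
for $s\in\mathcal{P}_L$.
From \eqref{for:rules} and the invariance of $\omega$ and $\tr$ under $\mathfrak{A}_N$, we obtain
\begin{align}
\label{for:PsiF}
\Psi([F])&=\frac{N!}{2}\,\Delta_F(\beta_1,\ldots,\beta_N),\\
\label{for:dPsi}
\Psi(1+\varepsilon h)&=\Psi(1)+\frac{N!}{2}\tr(\omega h)\,\varepsilon+O(\varepsilon^2).
\end{align}

\subsection{A determinant formula}

We begin with a variant of the construction in \cite{Va}, in which each column involves only one variable.

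\begin{lemma}
\label{lem:paths}
Let $0\ne\Theta\in\mathbb{Z}[X_1,\ldots,X_r]$.
There are a square matrix of determinant $\pm\Theta$ and a surjection $j$ from its columns to $\{1,\ldots,r\}$
such that the entries of the $i$th column belong to $\{0,1,X_{j(i)}\}$.
\end{lemma}
\begin{proof}
Write $\Theta$ as a sum of terms $\pm X_{j_1}\cdots X_{j_k}$, repetitions being allowed.
Take two vertices $o$ and $o'$. For each term, join $o$ to $o'$ by a new directed path
whose first $k$ edges have the weights $X_{j_1},\ldots,X_{j_k}$
and whose remaining two or three edges have the weight $1$.
Choose between two and three so that the sign of the term is $(-1)^{\text{length}}$.
Add $r$ isolated vertices, and let $W$ be the weighted adjacency matrix.
Since the digraph is acyclic, we have $\det(1+W)=1$,
and the $(o,o')$ entry of $(1+W)^{-1}=\sum_n(-W)^n$ is $\Theta$.
Hence the matrix obtained from $1+W$ by deleting the row $o'$ and the column $o$ has determinant $\pm\Theta$.
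Every edge entering $o'$ has the weight $1$ and at most one edge enters any other vertex,
so that each column involves at most one variable.
The columns of the isolated vertices allow us to make $j$ surjective.
\end{proof}

By a {\it site}, we mean a finite list of labelled graphs with a common label set, called {\it basic},
two distinct basic graphs $A,B$, and two further graphs $C,C'$ with the same label set satisfying
\begin{equation}
\label{def:site}
[C]=[A]+c\,[B]+\cdots,\qquad [C']=\lambda\,[A]+c'\,[B]+\cdots.
\end{equation}
Here $c,c',\lambda\in\mathcal{R}$ with $c\lambda\ne 0$,
and the dots stand for $\mathcal{R}$-linear combinations of the states of the other basic graphs.
We call $\xi=c'/(c\lambda)$ the {\it parameter} of the site.

\begin{prop}
\label{prop:det}
Let $\mathcal{S}_1,\ldots,\mathcal{S}_r$ be sites with parameters $\xi_1,\ldots,\xi_r$
and let $0\ne\Theta\in\mathbb{Z}[X_1,\ldots,X_r]$.
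Then, there is a finite sequence of these sites, containing each of them, with the following property.
Let $K$ be the disjoint union of the label sets of its members,
and $\beta_1,\ldots,\beta_N$ all the disjoint unions of one basic graph from each member.
There are $K$-graphs $\alpha_1,\ldots,\alpha_N$, each a disjoint union of one graph from each member, such that
\begin{equation}
\label{for:det}
\Delta_F(\alpha_1,\ldots,\alpha_N)=\pm\,\theta\,\Theta(\xi_1,\ldots,\xi_r)\,\Delta_F(\beta_1,\ldots,\beta_N)
\end{equation}
for every proper $L$-graph $F$.
Here, $\theta$ is the product of the elements $c$ of all the members and of a monomial in their elements $\lambda$.
\end{prop}
\begin{proof}
Let $[\mu_{ki}]_{1\le k,i\le m}$ be the matrix in Lemma~\ref{lem:paths}
and take the sequence $\mathcal{S}_{j(1)},\ldots,\mathcal{S}_{j(m)}$.
We number the $\beta$'s so that, for $i\le m$, $\beta_i$ uses $B$ at the $i$th member and $A$ at all the others.
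For $k\le m$, let $\alpha_k$ use $A$, $C$ or $C'$ at the $i$th member according as $\mu_{ki}$ is $0$, $1$ or $X_{j(i)}$.
For $k>m$, put $\alpha_k=\beta_k$.

Expand $[\alpha_k]$ by \eqref{def:site}.
For $k,i\le m$, the coefficient of $[\beta_i]$ is $\lambda^{(k)}c_i\,\mu_{ki}(\xi_1,\ldots,\xi_r)$,
where $c_i$ is the element $c$ of the $i$th member
and $\lambda^{(k)}$ is the product of the elements $\lambda$ of the members at which $\alpha_k$ uses $C'$.
The whole coefficient matrix is block triangular, and its other diagonal block is an identity matrix.
Its determinant is therefore $\pm\prod_k\lambda^{(k)}\prod_ic_i\cdot\Theta(\xi_1,\ldots,\xi_r)$,
and Lemma~\ref{lem:alt} gives \eqref{for:det}.
\end{proof}

\section{The Tutte plane}
\label{sec:plane}

This section is devoted to the following theorem, from which Theorem~\ref{thm:main}~(1) will be deduced.

\begin{thm}
\label{thm:T}
Let $P\notin\mathcal{E}\cup\{(1,1)\}$ and $0\ne f\in\mathbb{Z}[x,y]$.
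Then, there exist connected simple graphs $G,G'$ with the same numbers of vertices and of edges such that
$T_G-T_{G'}=fg$ for some $g\in\mathbb{Z}[x,y]$ with $g(P)\ne 0$.
\end{thm}

\subsection{Graphs with two labels}

Let $L=\{1,2\}$ and $e=e_L$, so that $\mathcal{P}_L$ has the basis $1,e$ with $e^2=be$.
Let $O$ consist of two isolated labelled vertices, $J$ of a single vertex with both labels,
and let $R_{\ell}$ be the path with $\ell\ge1$ edges labelled at its ends.
Deleting $j\ge 1$ edges of $R_\ell$ leaves $j-1$ components without labels.
Hence, with $(\ell)_x=1+x+\cdots+x^{\ell-1}$, we have
\[
[O]=1,\quad [J]=e,\quad [R_{\ell}]=(\ell)_x+e,\quad [R_1\cdot R_{\ell}]=(\ell)_x+\bigl((\ell)_x+y\bigr)e.
\]
For $\ell\ge 2$, this gives two sites of simple graphs, both with the basic graphs $O,J$ and with $c=1$;
\begin{equation}
\label{def:Tsites}
\begin{array}{c|cccc|cc}
 & A & B & C & C' & \lambda & \xi\\ \hline
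\mathcal{S}_1 & J & O & R_1 & R_2 & 1 & 1+x\\
\mathcal{S}_2 & O & J & R_1 & R_1\cdot R_{\ell} & (\ell)_x & 1+y/(\ell)_x
\end{array}
\end{equation}

\begin{exam}
Let $\ell=2$ and $N=4$. Take
\begin{align*}
(\alpha_1,\ldots,\alpha_4)&=\bigl(R_2\sqcup(R_1\cdot R_2),\ R_1\sqcup R_1,\ J\sqcup O,\ O\sqcup J\bigr),\\
(\beta_1,\ldots,\beta_4)&=\bigl(O\sqcup O,\ J\sqcup J,\ J\sqcup O,\ O\sqcup J\bigr).
\end{align*}
The determinant in Lemma~\ref{lem:alt} is
\[
\begin{vmatrix}(1+x)^2&1+x+y\\1&1\end{vmatrix}=x^2+x-y.
\]
Thus, for every $F$, the Tutte polynomials of $G_F(\alpha_1,\alpha_2,\alpha_3,\alpha_4)$
and $G_F(\alpha_2,\alpha_1,\alpha_3,\alpha_4)$ agree on the parabola $y=x^2+x$.
\end{exam}

In the next two lemmas, $x,y,a,b$ are complex numbers, and all states are evaluated at $(x,y)$.
We call a proper $L$-graph {\it spread} if it is connected and simple
and any two labelled vertices are at distance at least $3$.
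A spread graph with two labels is called a {\it network}.
When its state is $u+ve$ with $u\ne 0$, we call $v/u$ its {\it slope}.
The following is a version for simple graphs of the stretching and thickening argument in \cite{JVW}.

\begin{lemma}
\label{lem:slopes}
If $(x,y)\notin\mathcal{E}$, then networks have infinitely many slopes.
\end{lemma}
\begin{proof}
Networks are closed under parallel and series connection.
For two networks with states $u_1+v_1e$ and $u_2+v_2e$, these operations respectively give
\[
u_1u_2+(u_1v_2+v_1u_2+bv_1v_2)e,\qquad (au_1u_2+u_1v_2+v_1u_2)+v_1v_2e.
\]
Hence the former multiplies the values $1+bv/u$, and the latter the values $1+au/v$.

Let $\Omega$ consist of $0$ and the roots of unity other than $1$.
If $x\notin\Omega$, the numbers $(\ell)_x$ for $\ell\ge 3$ are distinct and nonzero, and the paths $R_{\ell}$ suffice.
If $x\in\Omega$, then $(\ell)_x=1$ for some $\ell\ge 3$, so that $1+e$ is the state of a network.
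So is $(1+e)^k=1+(k)_ye$ for each $k\ge1$, which suffices when $y\notin\Omega$.

Now let $x,y\in\Omega$ and $Q=ab\ne 0$, and suppose that there are finitely many slopes.
Let $\Sigma$ be the finite set consisting of $(1:0)$, $(0:1)$ and the points $(u:v)$ given by the networks with nonzero states.
Let $\mathcal{X},\mathcal{Y}\subset\mathbb{C}\cup\{\infty\}$ be its images under $1+au/v$ and $1+bv/u$.
The sets $\mathcal{X}\setminus\{0,\infty\}$ and $\mathcal{Y}\setminus\{0,\infty\}$ are finite and closed under multiplication,
and hence are groups of roots of unity.
Therefore $\mathcal{X}'=\mathcal{X}\setminus\{1,\infty\}$ and $\mathcal{Y}'=\mathcal{Y}\setminus\{1,\infty\}$
are subsets of $\Omega$ stable under complex conjugation.
They contain $x$ and $y$, respectively, and $\eta\mapsto 1-Q/(1-\eta)$ is a bijection $\mathcal{Y}'\to\mathcal{X}'$.
Thus
\[
\sum_{\zeta\in\mathcal{X}'}(1-\zeta)=Q\sum_{\eta\in\mathcal{Y}'}\frac{1}{1-\eta}.
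\]
Both sums are real and all their terms have positive real parts, whence $Q>0$.

Since $\Re\frac{1}{1-\eta}=\frac12$ for $|\eta|=1$ and $\eta\ne1$, the roots of unity in $\mathcal{Y}'$ are mapped into a vertical line,
which meets $\Omega$ in at most three points.
Hence the group $\mathcal{Y}\setminus\{0,\infty\}$ has order at most $4$, and $y\in\{0,-1,\pm i,\varrho,\varrho^2\}$.
Finally, $(1-x)(1-y)>0$ and $x\in\Omega$ imply that $x=\overline{y}$ if $y$ is not real, and $x\in\{0,-1\}$ otherwise.
In all cases $(x,y)\in\mathcal{E}$, a contradiction.
\end{proof}

\subsection{Density of states}

\begin{lemma}
\label{lem:dense}
If $(x,y)\notin\mathcal{E}\cup\{(1,1)\}$, then the scalar multiples of the states of spread $L$-graphs
are Zariski dense in the complex vector space $\mathcal{P}_L$.
\end{lemma}
\begin{proof}
We first allow complex weights on the edges,
multiplying the term of $S$ in \eqref{def:state} by the product of the weights in $S$.
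The rules \eqref{for:rules} for states remain valid.
Forgetting a label $l\notin L$ corresponds to the linear map $\partial:\mathcal{P}_{L\cup\{l\}}\to\mathcal{P}_L$
which deletes $l$ from each partition and multiplies by $a$ when $\{l\}$ is a block.
Let $\mathcal{M}_L$ be the Zariski closure of the set of scalar multiples of the states
of weighted proper $L$-graphs without loops.
It is closed under multiplication, and $\partial(\mathcal{M}_{L\cup\{l\}})\subset\mathcal{M}_L$.

Replacing an edge of weight $v/u$ by a network with state $u+ve$ multiplies the state of a graph by $u$,
as one sees by labelling both ends of the edge temporarily.
A weighted graph can be made connected by adding edges of weight $0$, and its state is a polynomial in the weights.
If all the weights are slopes, replacing all the edges by networks yields a spread graph.
Hence, by Lemma~\ref{lem:slopes}, it suffices to show that $\mathcal{M}_L=\mathcal{P}_L$.

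Consider the star whose unlabelled center is joined to each $l\in L$ by an edge of weight $s_l$. Its state is
\begin{equation}
\label{for:star}
a+\sum_{\emptyset\ne I\subset L}e_I\prod_{l\in I}s_l.
\end{equation}

\smallskip
\noindent
{\it The case $b\ne 0$.}
We identify $\mathcal{P}_L$ with the algebra of functions on partitions $\sigma$ of $L$,
letting $e_{\pi}$ take the value $b^{r(\pi)}$ if $\pi$ refines $\sigma$ and $0$ otherwise.
With $w_l=1+bs_l$, the value at $\sigma$ of $b$ times \eqref{for:star} is
\[
h_{\sigma}(w)=ab-|\sigma|+\sum_{I\in\sigma}\ \prod_{l\in I}w_l.
\]
This polynomial has degree one in every variable.
If it is a product of two nonconstant factors, these involve complementary sets of variables,
and each variable of one factor shares a monomial of $h_{\sigma}$ with each variable of the other.
This forces $|\sigma|=1$.
Thus the $h_{\sigma}$ with $|\sigma|\ge 2$ are irreducible.
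None of them divides $h_{\sigma'}$ for $\sigma'\ne\sigma$, because the quotient would be constant.
As $h_{\{L\}}$ is nonconstant, distinct monomials in the $h_{\sigma}$ are distinct polynomials in $w$.
Consequently, distinct monomials in the coordinates of $\mathcal{P}_L$ restrict to distinct characters of the monoid $\mathcal{M}_L$.
By the linear independence of characters, no nonzero polynomial vanishes on $\mathcal{M}_L$.

\smallskip
\noindent
{\it The case $b=0$.}
Now $a\ne 0$, and $\mathcal{P}_L$ is graded by $r(\pi)$. Let $\mathfrak{m}$ be its nilpotent ideal of positive degree and put
\[
\mathfrak{l}_L=\{n\in\mathfrak{m}\,|\,\exp(\mathbb{C}n)\subset\mathcal{M}_L\},
\]
which is a linear subspace.
If $u\in\mathcal{M}_L\cap(1+\mathfrak{m})$, then $\log u\in\mathfrak{l}_L$,
because $u^k=\exp(k\log u)$ lies in $\mathcal{M}_L$ for all $k\in\mathbb{N}$ and is a polynomial in $k$.

Let $I\subset L$ with $k=|I|\ge 2$. Putting $s_l=s$ for $l\in I$ and $s_l=0$ otherwise,
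we can write \eqref{for:star} as $a+ks+n(s)$ with $n(s)=\sum_{I'\subset I,\,|I'|\ge 2}s^{|I'|}e_{I'}$.
Since $n(s)^k=0$, we have for $a+ks\ne 0$
\[
(a+ks)^{k-1}\log\Bigl(1+\frac{n(s)}{a+ks}\Bigr)
=\sum^{k-1}_{j=1}\frac{(-1)^{j-1}}{j}(a+ks)^{k-1-j}n(s)^j\in\mathfrak{l}_L.
\]
Letting $s\to s_0=-a/k\ne 0$, we get $n(s_0)^{k-1}\in\mathfrak{l}_L$.
This element is $(k-1)!\,s_0^{2(k-1)}e_I$ times the number of spanning trees of the complete graph on $I$.
Hence $e_I\in\mathfrak{l}_L$, and this holds for every label set $L$.

Next, let $I_1,\ldots,I_k$ ($k\ge1$) be the blocks of a partition $\pi$ which are not singletons.
We show $e_{\pi}\in\mathfrak{l}_L$ by induction on $k$.
For a new label $l$, the element $1+s_je_{I_j\cup\{l\}}=\exp(s_je_{I_j\cup\{l\}})$ lies in $\mathcal{M}_{L\cup\{l\}}$.
Therefore, writing $I_D=\bigcup_{j\in D}I_j$, we have
\[
\frac1a\,\partial\Bigl(\prod^k_{j=1}(1+s_je_{I_j\cup\{l\}})\Bigr)
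=1+\frac1a\sum_{\emptyset\ne D\subset\{1,\ldots,k\}}e_{I_D}\prod_{j\in D}s_j\in\mathcal{M}_L.
\]
Its logarithm is a polynomial in $s_1,\ldots,s_k$ with values, and hence with coefficients, in $\mathfrak{l}_L$.
The coefficient of $s_1\cdots s_k$ is $(-1)^{k-1}(k-1)!\,a^{-k}e_{\pi}$
plus a linear combination of elements $e_{\pi'}\in\mathfrak{m}$ having fewer than $k$ blocks which are not singletons.
This completes the induction.
Thus $\mathfrak{l}_L=\mathfrak{m}$, and $\mathcal{M}_L$ contains the dense set $\mathbb{C}^{\times}(1+\mathfrak{m})$.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
Since $(3)_x=1+x(2)_x$, we can choose $\ell\in\{2,3\}$ such that $(\ell)_x$ does not vanish at $P$.
The parameters of the sites \eqref{def:Tsites} satisfy $x=\xi_1-1$ and $y=(\xi_2-1)(\ell)_x$,
so that $f=\Theta(\xi_1,\xi_2)$ for an integer polynomial $\Theta$.
Proposition~\ref{prop:det} gives
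\[
\Delta_F(\alpha_1,\ldots,\alpha_N)=\pm f\cdot(\ell)_x^{\,k}\,\Delta_F(\beta_1,\ldots,\beta_N)
\]
for some $k\ge 0$.
If $F$ is spread, then $F^{\natural}$ is connected and simple, its labelled vertices are pairwise nonadjacent,
and no vertex has two labelled neighbors.
Hence both graphs on the left hand side are connected and simple.
It remains to find a spread $F$ such that $\Delta_F(\beta_1,\ldots,\beta_N)$ does not vanish at $P$.

From now on, we evaluate everything at $P$.
The set $L$ is a disjoint union of pairs of labels.
Let $\mathcal{W}\subset\mathcal{P}_L$ be the subalgebra given by the tensor product of the algebras $\mathbb{C}1\oplus\mathbb{C}e$ of these pairs.
The $[\beta_k]$ are distinct basis elements of $\mathcal{P}_K$, and hence $\omega$ in \eqref{def:Psi} is a nonzero element of $\mathcal{W}$.
Let $I\subset L$ contain exactly one label of each pair.
For a pure tensor in $\mathcal{W}$, we have
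\[
\tr\Bigl(e_I\cdot\bigotimes_j(u_j+v_je)\Bigr)=\prod_j(au_j+v_j).
\]
Therefore the Gram matrix of the bilinear form $(w,w')\mapsto\tr(e_Iww')$ on $\mathcal{W}$ is a tensor power of
$\left(\begin{smallmatrix}a&1\\1&b\end{smallmatrix}\right)$, which is invertible because $ab\ne 1$.
Thus $\tr(\omega h)\ne 0$ for some $h\in\mathcal{P}_L$.
By \eqref{for:dPsi}, the homogeneous polynomial $\Psi$ on $\mathcal{P}_L$ is not identically zero.
Lemma~\ref{lem:dense} now provides a spread $F$ with $\Psi([F])\ne 0$, and \eqref{for:PsiF} ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~$(1)$ and Corollary~\ref{cor:concrete}]
We have already seen that $\Phi$ determines the points of $\overline{\Phi}$.
If $P\notin\overline{\Phi}$, take $f\in\mathbb{Z}[x,y]$ vanishing on $\Phi$ but not at $P$.
The Tutte polynomials of the graphs in Theorem~\ref{thm:T} agree on $\Phi$ and differ at $P$.
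For the corollary, apply Theorem~\ref{thm:T} to
$f=xy\prod^r_{j=1}\bigl((x-1)(y-1)-Q_j\bigr)$ with $P=(Q_0+1,2)$,
and to $f=\prod^r_{j=1}(x-1+Q_j)$ with $P=(1-Q_0,0)$.
\end{proof}

\begin{rmk}
The proof of Lemma~\ref{lem:dense} needs $(a,b)\ne(0,0)$.
We do not know whether $T_G(1,1)$, the number of spanning trees,
is determined by some $\Phi$ with $(1,1)\notin\overline{\Phi}$.
\end{rmk}

\section{Exceptional points}
\label{sec:exc}

We here prove Theorem~\ref{thm:main}~(2).
Let $G=(V,E)$ be a connected graph with $n$ vertices and $m$ edges.

\subsection{The hyperbola and the points on the axes}

If $(x-1)(y-1)=1$, then \eqref{def:T} gives $T_G(x,y)=(x-1)^{n-1}y^m$, and we can take $\Phi=\emptyset$.
By the interpretations of $T_G$ in terms of proper $2$-colorings and nowhere-zero $2$-flows,
$(-1)^{n-1}T_G(-1,0)$ and $(-1)^{m-n+1}T_G(0,-1)$ belong to $\{0,1\}$.
They are congruent modulo $2$ to $T_G(1,0)$ and $T_G(0,1)$, respectively.
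Hence $\{(1,0)\}$ determines $(-1,0)$, and $\{(0,1)\}$ determines $(0,-1)$.

\subsection{Gauss sums}

At the remaining five points $P=(x,y)$, the pair $(Q,y)$ with $Q=(x-1)(y-1)$
is $(2,\pm i)$, $(3,\varrho^{\pm1})$ or $(4,-1)$.
The values of $T_G$ there were studied in \cite{RR,J,Ve}.
We show that they can be read off from the values at $p$-adically close points,
where $p$ is the characteristic of the finite field $\mathbb{F}_Q$.
Let $\mathcal{O}=\mathbb{Z}[i]$ if $p=2$ and $\mathcal{O}=\mathbb{Z}[\varrho]$ if $p=3$.
This is a principal ideal domain in which $p$ is a unit times $\varpi^2$ for a prime element $\varpi$.

Put $U=\mathbb{F}_Q^V$. We use the Potts partition function
\[
Z(w)=\sum_{\kappa\in U}\ \prod_{uv\in E}w^{\delta_{\kappa(u),\kappa(v)}}
=Q(w-1)^{n-1}\,T_G\Bigl(1+\frac{Q}{w-1},w\Bigr).
\]
Define $\chi(\kappa)=\prod_{uv\in E}\phi(\kappa(u)-\kappa(v))$, where $\phi(0)=1$ and $\phi(c)=y^{-1}$ for $c\ne 0$.
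The quotient $\phi(c+c')/(\phi(c)\phi(c'))$ equals
\[
(-1)^{cc'},\qquad y^{cc'},\qquad (-1)^{\operatorname{Tr}_{\mathbb{F}_4/\mathbb{F}_2}(cc'^2)}
\]
for $Q=2,3,4$, respectively.
Hence $\langle\kappa,\kappa'\rangle=\chi(\kappa+\kappa')/(\chi(\kappa)\chi(\kappa'))$ is a symmetric bicharacter of $U$.
For an $\mathbb{F}_p$-subspace $W\subset U$, let $\rad W$ be the radical of its restriction to $W$, and put
\[
\mathcal{G}(W)=\sum_{\kappa\in W}\chi(\kappa)\in\mathcal{O},\qquad
h(W)=\dim_{\mathbb{F}_p}W+\dim_{\mathbb{F}_p}\rad W.
\]
The restriction of $\chi$ to $\rad W$ is a character, and
\[
|\mathcal{G}(W)|^2=\sum_{\kappa'\in W}\chi(\kappa')\sum_{\kappa\in W}\langle\kappa,\kappa'\rangle
=|W|\sum_{\kappa'\in\rad W}\chi(\kappa').
\]
Therefore $\mathcal{G}(W)$ is a unit times $\varpi^{h(W)}$ if this character is trivial, and is $0$ otherwise.

Put $h=h(U)$. For $S\subset E$, let $W_S$ be the set of $\kappa\in U$ with $\kappa(u)=\kappa(v)$ for all $uv\in S$.
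It has codimension at most $2|S|$ over $\mathbb{F}_p$, and $\rad W_S\supset W_S\cap\rad U$.
Thus $h(W_S)\ge h-4|S|$. For $y^{*}=(1+p^4)y$, it follows that
\begin{equation}
\label{for:cong}
Z(y^{*})=y^m\sum_{S\subset E}p^{4|S|}\mathcal{G}(W_S)\equiv y^m\mathcal{G}(U)=Z(y)\pmod{\varpi^{h+4}}.
\end{equation}
The number $Z(y)/\varpi^h$ is $0$ or a unit.
These possible values are pairwise incongruent modulo $\varpi^4$,
since their differences have absolute values at most $2<p^2=|\varpi^4|$.
Hence $Z(y)$ is determined by $Z(y^{*})$ and $h$. It remains to recover $h$.

Let $Q=3$ or $4$, and take $c\in\mathbb{F}_Q\setminus\{0,1\}$.
Both $\chi$ and $\rad U$ are invariant under $\mathbb{F}_Q^{\times}$.
For $\kappa\in\rad U$, we therefore have $\chi(\kappa)=\chi(c\kappa-\kappa)=\chi(c\kappa)/\chi(\kappa)=1$.
Thus $Z(y)\ne 0$, and \eqref{for:cong} shows that $h$ is the $\varpi$-adic valuation of $Z(y^{*})$.
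Consequently, $P$ is determined by the single point $P^{*}=(1+Q/(y^{*}-1),y^{*})$.

For $Q=2$ and $Q=4$, the above formulas for the bicharacter show that
$\rad U$ is the kernel of the Laplacian matrix of $G$ over $\mathbb{F}_Q$.
Hence the number $h$ for $Q=2$ is half of that for $Q=4$.
It follows that $P=(\mp i,\pm i)$ is determined by $\{P^{*},(-1,-1)^{*}\}$.

In each case, $\overline{\Phi}$ consists of the Galois conjugates of the points of $\Phi$.
Their second coordinates have absolute values greater than $1$, so that $P\notin\overline{\Phi}$.
This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Tutte symmetric functions}

We finally turn to the symmetric setting.

\subsection{Sites}

We first construct a site which carries the variable $t$.
On three labelled vertices $1,2,3$, let $O$ be the graph without edges and $E_{ij}$ the graph with the single edge $ij$,
so that $[E_{ij}](\kappa)=1+t\,\delta_{\kappa(i),\kappa(j)}$.
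Take $O$, $E_{12}$, $E_{23}$, $A=E_{13}$ and $B=E_{12}\cdot E_{23}$ as the basic graphs.
For the path $C=E_{12}\cdot E_{13}$ and the triangle $C'$, a direct expansion gives
\begin{align*}
[C]&=[A]+[B]-[E_{23}],\\
[C']&=[A]+(3+t)[B]-(2+t)\bigl([E_{12}]+[E_{23}]\bigr)+(1+t)[O].
\end{align*}
(Relations of this type are known from \cite{OS,CS}.)
We obtain a site $\mathcal{S}_1$ with $c=\lambda=1$ and $\xi_1=3+t$.

The other sites have a single label, whose vertex we call the root.
Let $U_k$ be the root with $k$ pendant vertices,
and $Y_j$ the root joined to the center of a star with $j$ vertices.
Write $z$ for the variable of the color of the root, and $M=p_1+tz$. Then, we have
\[
[U_k]=M^k,\qquad [Y_j]=\st_j+tzM^{j-1}=M^j-p_1M^{j-1}+\st_j,
\]
where
\begin{equation}
\label{for:st}
\st_j=\sum_cz_c(p_1+tz_c)^{j-1}=\sum^j_{k=1}\binom{j-1}{k-1}t^{k-1}p_1^{j-k}p_k
\end{equation}
is the Tutte symmetric function of the star (cf.\ the star basis in \cite{CvW}).
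For $j\ge 2$, put $D=j(j+1)$ and take $U_0,\ldots,U_D$ as the basic graphs, with $A=U_D$ and $B=U_{D-j}$.
Let $C$ be the gluing of $j$ copies of $Y_{j+1}$, and $C'=U_{D-j}\cdot Y_j$.
Their states are monic polynomials in $M$ of degree $D$,
in which the coefficients of $M^{D-j}$ are $(-p_1)^j$ and $\st_j$, respectively.
We obtain a site $\mathcal{S}_j$ with $c=(-p_1)^j$, $\lambda=1$ and $\xi_j=\st_j/(-p_1)^j$.

\subsection{A proof of Theorem~\ref{thm:XB}}

Multiplying $f$ by $p_1^2$ if necessary, we may assume that $d=\deg f\ge 2$.
From \eqref{for:st}, one sees by induction that $t^{j-1}p_j/p_1^j\in\mathbb{Z}[\xi_2,\ldots,\xi_j]$.
Hence $t^df/p_1^d=\Theta(\xi_1,\ldots,\xi_d)$ for an integer polynomial $\Theta$.
Apply Proposition~\ref{prop:det}. Since $\mathcal{S}_d$ occurs in the sequence, $\theta$ is divisible by $p_1^d$, and we get
\[
\Delta_F(\alpha_1,\ldots,\alpha_N)=\pm f\cdot t^dp_1^k\,\Delta_F(\beta_1,\ldots,\beta_N)
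\]
for some $k\ge 0$.
If $F$ is a tree without adjacent labelled vertices, both graphs on the left hand side are connected and simple.
By \eqref{for:PsiF}, it suffices to find such a tree with $\Psi([F])\ne 0$ at $t=-1$.

Put $q=d(d+1)+1$. We set $t=-1$ and $z_c=0$ for $c>q+2$, and work over $\mathbb{K}=\mathbb{Q}(z_1,\ldots,z_{q+2})$.
Call the colors $1,\ldots,q$ {\it ordinary}, and a coloring ordinary if it uses only these.
The states of the basic graphs of each site are linearly independent as functions on the ordinary colorings.
For $\mathcal{S}_1$, this holds because $q\ge 3$.
For $\mathcal{S}_j$ with $j\ge 2$, it holds because $M=p_1-z$ takes $q>D$ distinct values.
Hence the $[\beta_k]$ are also linearly independent there, and $\omega(\kappa)\ne 0$ for some ordinary coloring $\kappa$ of $L$.
As the matrix $[1-\delta_{c,c'}]_{1\le c,c'\le q}$ and its tensor powers are invertible,
there are ordinary colors $c_l$ for $l\in L$ such that
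\begin{equation}
\label{for:nonzero}
\sum_{\kappa\ \text{ordinary}}\omega(\kappa)h(\kappa)z^{\kappa}\ne 0,
\qquad\text{where}\quad h(\kappa)=\prod_{l\in L}\frac{1-\delta_{\kappa(l),c_l}}{2}.
\end{equation}

Let $F_0$ be the tree with unlabelled vertices $o$ and $v_l$ for $l\in L$,
in which $v_l$ is adjacent to $o$ and to the vertex labelled $l$.
Give each vertex $v$ of $F_0$ a vector $w_v\in\mathbb{K}^{q+2}$,
and let $s_w$ be the state of $F_0$ with the term of each coloring $\kappa$ multiplied by $\prod_vw_v(\kappa(v))$.
Then $\Psi(s_w)$ is a polynomial in the vectors $w_v$. We claim that it is nonzero. Indeed, choose
\begin{itemize}
\item[(i)] $z_cw_o(c)=\varepsilon$ for $c=q+1$, $z_cw_o(c)=1$ for $c=q+2$, and $w_o(c)=0$ otherwise,
\item[(ii)] $z_cw_{v_l}(c)=1$ for $c\in\{c_l,q+1\}$, and $w_{v_l}(c)=0$ otherwise,
\item[(iii)] $w_l(c)=1/(2-\delta_{c,c_l})$ for ordinary $c$, and $w_l(c)=0$ otherwise.
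\end{itemize}
By (iii), $s_w(\kappa)=0$ unless $\kappa$ is ordinary. Let $\kappa$ be ordinary.
When $o$ has the color $q+2$, there are $2-\delta_{\kappa(l),c_l}$ choices for the color of $v_l$.
When $o$ has the color $q+1$, there are $1-\delta_{\kappa(l),c_l}$ choices.
Therefore $s_w(\kappa)=1+\varepsilon h(\kappa)$.
As in \eqref{for:dPsi}, the coefficient of $\varepsilon$ in $\Psi(s_w)$ is $N!/2$ times the sum in \eqref{for:nonzero}, which proves the claim.

Now let $F$ be obtained from $F_0$ by attaching $k_v$ unlabelled pendant vertices to each vertex $v$.
Then $[F]=s_w$ with $w_v(c)=(p_1-z_c)^{k_v}$.
The linear forms $p_1-z_c$ for $1\le c\le q+2$ are pairwise nonproportional, so that distinct monomials in them are distinct elements of $\mathbb{K}$.
By the Vandermonde determinant, the vectors $\bigl((p_1-z_c)^k\bigr)_c$ for $k\ge 0$ are thus Zariski dense in $\mathbb{K}^{q+2}$.
Hence $\Psi([F])\ne 0$ for a suitable choice of the $k_v$. \qed

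\subsection{Specializations}

Let $\varphi$ be a homomorphism from $\Lambda[t]$ to a commutative ring.
We say that $\varphi(\XB_G)$ {\it determines} an invariant if any two simple graphs
with the same number of vertices and the same $\varphi(\XB_G)$ also share that invariant,
and similarly for $\varphi(X_G)$ when $\varphi$ is defined on $\Lambda$.

\begin{cor}
\label{cor:spec}
\begin{itemize}
\item[$(1)$]
$\varphi(\XB_G)$ determines $\XB_G$ if and only if $\ker\varphi$ contains no nonzero homogeneous element of $\Lambda[t]$.
\item[$(2)$]
$\varphi(\XB_G)$ determines $X_G$ if and only if every homogeneous element of $\ker\varphi$ vanishes at $t=-1$.
\item[$(3)$]
For $\varphi$ defined on $\Lambda$, $\varphi(X_G)$ determines $X_G$ if and only if
$\ker\varphi$ contains no nonzero homogeneous element of $\Lambda$.
\end{itemize}
\end{cor}
\begin{proof}
The conditions are sufficient, because $\XB_G-\XB_{G'}$ and $X_G-X_{G'}$ are homogeneous.
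If a homogeneous $f\in\ker\varphi$ violates one of them,
the graphs given by Theorem~\ref{thm:XB} for this $f$ show that the corresponding determination fails.
\end{proof}

\begin{exam}
Let $\varphi$ take values in a field of characteristic zero.
If $\varphi(p_1),\varphi(p_2),\ldots$ generate a field of finite transcendence degree over $\mathbb{Q}$,
then either $\varphi(p_1)=0$ or the ratios $\varphi(p_k)/\varphi(p_1)^k$ for $k\ge2$ are algebraically dependent.
Thus $\ker\varphi$ contains a nonzero homogeneous element of $\Lambda$,
and $\varphi(\XB_G)$ does not even determine $X_G$.
This covers every substitution of rational functions in finitely many variables for the $p_k$.
One instance is $\varphi(p_k)=(1-u^k)/(1-q^k)$, which gives the $q$-dichromate when $u$ is taken to be a power of $q$.
Its equivalence with the $U$-polynomial, conjectured by Loebl (see \cite{Lo,KLM}), therefore does not hold.
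\end{exam}

\begin{rmk}
The graphs constructed above are very large and contain many cycles.
In particular, they have no bearing on whether $X_G$ or its principal specializations distinguish trees (see \cite{S1,BCCOPS}).
\end{rmk}

\end{document}
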